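\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\cl}{cl}

\title{\bfseries Sums and products of free ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
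\maketitle

\begin{abstract}
Van Douwen asked whether there are free ultrafilters $p,q,r,s$ on $\NN$ such that
$p+q=r\cdot s$. We prove that there are none. We also prove that the translates of the
set of products of two free ultrafilters are pairwise disjoint. Both results hold over
every finitely generated integral domain. The proofs use equivariant colorings resembling those with
which Agostini and Colla showed that a monoid containing a non-trivial group is not Ramsey.
\end{abstract}

\tableofcontents

\medskip
\noindent\textbf{\textit{MSC---}} \textit{Primary: 54D80, 22A15. Secondary: 05D10, 54D35.}

\section{Introduction}\label{sec:intro}

The best known proof of Hindman's finite sums theorem \cite{Hin74} takes place in the space
$\beta\NN$ of ultrafilters on $\NN=\{1,2,\dots\}$. Addition and multiplication extend to
this space by
\[
p+q=\lim_{x\to p}\lim_{y\to q}(x+y),\qquad
r\cdot s=\lim_{u\to r}\lim_{v\to s}uv,
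\]
and each of the two operations makes it a compact right topological semigroup. Idempotents
for the first give monochromatic sets of finite sums, and idempotents for the second give
monochromatic sets of finite products.

It is natural to ask how far the two operations can agree on the set
$\NN^*=\beta\NN\setminus\NN$ of free ultrafilters. The basic form of this question goes back
to van Douwen \cite{vD}; see also \cite[Chapter 13]{HS}.

\begin{quote}
\textit{Are there $p,q,r,s\in\NN^*$ such that $p+q=r\cdot s$?}
\end{quote}

Several special cases have been excluded. Hindman \cite{Hin84} showed that $p+p=p\cdot p$
has no solution in $\NN^*$. Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta
\cite{DLMMR} showed that the pattern $\{x+y,xy\}$ is not Ramsey partition regular, which
rules out $p+q=p\cdot q$. For four independent unknowns, there is no solution in which both
$r$ and $s$ contain $n\NN$ for infinitely many $n$, and consequently the smallest ideals of
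$(\beta\NN,+)$ and $(\beta\NN,\cdot)$ are disjoint \cite[Chapter 13]{HS}. As far as we know,
the general question has remained open. One difficulty is that no single finite coloring
separates all sums from all products (see Proposition~\ref{prop:closures}).

Our first result answers the question in the negative. For a ring $R$, taken with the
discrete topology, the operations on $\beta R$ are defined by the formulas above, and we
write $R^*=\beta R\setminus R$. An integral domain is called finitely generated if it is
finitely generated as a ring. Examples are $\ZZ$, rings of integers of number fields,
$\ZZ[t_1,\dots,t_d]$ and $\FF_q[t]$.

\begin{theorem}[main theorem 1]\label{main1}
Let $R$ be a finitely generated integral domain. Then $p+q\neq r\cdot s$ for all
$p,q,r,s\in R^*$. In particular,
\[(\NN^*+\NN^*)\cap(\NN^*\cdot\NN^*)=\varnothing.\]
\end{theorem}

The proof shows more: for $q,s\in R^*$, the additive left ideal $\beta R+q$ and the
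multiplicative left ideal $\beta R\cdot s$ have at most three points in common.

The set $R^*+R^*$ is invariant under translation by elements of $R$. Our second result says
that the set of products behaves in the opposite way.

\begin{theorem}[main theorem 2]\label{main2}
Let $R$ be a finitely generated integral domain. Then the sets $c+R^*\cdot R^*$, for
$c\in R$, are pairwise disjoint.
\end{theorem}

The method has a parallel in the theory of Ramsey monoids, introduced by Solecki \cite{Sol}.
There one studies a finite monoid acting by continuous endomorphisms on a compact right
topological semigroup, and one looks for a point on which different elements of the monoid
agree. Agostini and Colla \cite{AC} found the dividing line. Among finite monoids whose
principal right ideals form a chain, the Ramsey ones are exactly those with no non-trivial
subgroup. In \cite[Section 4]{AC} they turn a subgroup into an obstruction by coloring each
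word with its first letter from a suitable set. This coloring has two features: it ignores
one factor of a concatenation, and it is equivariant under the action.

The monoid $(R\setminus\{0\},\cdot)$ acts on $(\beta R,+)$ by continuous endomorphisms, and
it embeds in a group. Our colorings have the same two features.
Elements of a ring have no first letter, so the construction is different, and we let the
colors range over the circle group $\TT$. The following is the technical core of the paper.
Here $f(p)$ stands for $\lim_{x\to p}f(x)$.

\begin{theorem}\label{thm:equivariant}
Let $R$ be a finitely generated integral domain with field of fractions $K$, let
$s\in R^*$, and let $\chi\colon K^\times\to\TT$ be any homomorphism. Then there is
$f\colon R\to\TT$ such that
\[
f(a+u\cdot s)=\chi(u)f(s)\qquad\text{for all } a\in R \text{ and } u\in R\setminus\{0\}.
\]
\end{theorem}

For $R=\ZZ$ and $\chi(n)=|n|^{it}$ one can take $f=\chi$; colorings by logarithms of this
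kind are a standard tool in the algebra of $\beta\NN$. The point of the theorem is that
$\chi$ is arbitrary. If $\chi$ comes from a Dirichlet character, then $f$ reads the residue
of the multiplier $u$ and does not see the summand $a$. Ordinary reduction modulo a prime
sees both. Comparing the two gives our main results.

The paper is organized as follows.

Section~\ref{sec:prelim} collects the facts we need on ultrafilters, absolute values and
characters. A reader interested only in $\NN$ can skip the proof of Lemma~\ref{lem:place}.

In Section~\ref{sec:colorings} we prove Theorem~\ref{thm:equivariant}.

In Section~\ref{sec:ideals} we use it to compare additive and multiplicative left ideals,
and we deduce Theorems~\ref{main1} and~\ref{main2}.

In Section~\ref{sec:final} we discuss the limits of these theorems and list some open
problems.

\section{Ultrafilters, absolute values and characters}\label{sec:prelim}

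In this section and in the next two, $R$ is a finitely generated integral domain and $K$ is
its field of fractions. In particular $R$ is countable. We identify each element of $R$ with
the corresponding principal ultrafilter. A map from $R$ to a compact Hausdorff space and its
continuous extension to $\beta R$ are denoted by the same letter.

We use the following standard properties of $\beta R$, see \cite[Chapter 4]{HS}. Both
operations are associative. For $q\in\beta R$ the maps $x\mapsto x+q$ and $x\mapsto x\cdot q$
are continuous. For $a,u\in R$ the map $s\mapsto a+u\cdot s$ is the continuous extension of
$v\mapsto a+uv$. If $u\neq0$, it sends $R^*$ into $R^*$, since $v\mapsto a+uv$ is injective.
It follows that
\[
\beta R+q=\cl\{a+q:a\in R\},\qquad \beta R\cdot s=\cl\{u\cdot s:u\in R\},
\]
and that $\beta R+q\subseteq R^*$ when $q\in R^*$. Moreover, for $f\colon R\to\TT$,
$c,u\in R$ and $x,r,q,s\in\beta R$, continuity gives
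\begin{align}
f(c+r\cdot s)&=\lim_{w\to r}f(c+w\cdot s),\label{eq:product}\\
f\big(u\cdot(x+q)\big)&=\lim_{a\to x}f(ua+u\cdot q).\label{eq:sum}
\end{align}
Finally, $\beta\NN$ is a subsemigroup of $\beta\ZZ$ for both operations, and
$\NN^*\subseteq\ZZ^*$. So the statement about $\NN$ in Theorem~\ref{main1} is contained in
the case $R=\ZZ$.

The next fact is usually attributed to Frol\'{\i}k, see \cite[Theorem 3.40]{HS}. We include
its short proof.

\begin{fact}\label{fact:frolik}
Let $A,B\subseteq\beta R$ be countable sets such that $A\cap\cl B=\varnothing$ and
$B\cap\cl A=\varnothing$. Then $\cl A\cap\cl B=\varnothing$.
\end{fact}

\begin{proof}
We may assume that $A=\{p_n:n\in\NN\}$ and $B=\{q_n:n\in\NN\}$ are non-empty. Choose
$U_n\in p_n$ that belongs to no element of $B$, and $V_n\in q_n$ that belongs to no element
of $A$. The sets
\[
U=\bigcup_n\Big(U_n\setminus\bigcup_{m\leq n}V_m\Big),\qquad
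V=\bigcup_n\Big(V_n\setminus\bigcup_{m\leq n}U_m\Big)
\]
are disjoint. Every element of $A$ contains $U$, and every element of $B$ contains $V$. The
same is then true of the closures.
\end{proof}

By an \textit{absolute value} on a field we mean either a non-archimedean absolute value, or
the one induced by an embedding of the field in $\CC$. In both cases it extends to an
absolute value on any algebraic closure, see \cite[Chapter XII]{Lang}.

For $R=\ZZ$ the next lemma holds with the usual absolute value. In general it is a version
for ultrafilters of a known principle: an infinite subset of a finitely generated domain is
unbounded for some absolute value (compare \cite[Section 2]{BG}).

\begin{lemma}\label{lem:place}
For every $s\in R^*$ there is an absolute value on $K$ such that
$\lim_{v\to s}|v|=\infty$.
\end{lemma}

\begin{proof}
Recall that a non-negative function either tends to infinity along $s$ or is bounded on a
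set in $s$.

Let $k_0$ be the prime subring of $R$, and let $t_1,\dots,t_d\in R$ be a transcendence basis
of $K$ over its prime field. Let $A=k_0[t_1,\dots,t_d]$, and let $K_0$ be its field of
fractions. The extension $K/K_0$ is finite. Since $R$ is finitely generated, there is a
non-zero $g\in A$ such that every element of $R$ is integral over $A[1/g]$. This ring is a
unique factorization domain, hence integrally closed. Therefore, for $v\in R$, the
characteristic polynomial $P_v$ of multiplication by $v$ on the $K_0$-vector space $K$ has
coefficients in $A[1/g]$.

Since $P_v(v)=0$ and $s$ is free, $P_v$ is not constant on any set in $s$. So there is an
index $j$ such that the $j$-th coefficient $c(v)$ of $P_v$ is not constant on any set in
$s$. We claim that $|c(v)|$ tends to infinity along $s$ for some absolute value on $K_0$.

If this holds for the $\rho$-adic absolute value, for some irreducible factor $\rho$ of $g$,
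we are done. Otherwise there is $e$ such that $w(v)=g^ec(v)$ lies in $A$ for all $v$ in a set
in $s$, and it is enough to make $|w(v)|$ tend to infinity. If the total degree of $w(v)$
tends to infinity, we use the absolute value $2^{\deg}$.

In the remaining case there is $D$ such that, on a set in $s$, the polynomial $w(v)$ lies in
the set $A_D$ of elements of $A$ of total degree at most $D$. As $w$ is not constant on any
set in $s$, the set $A_D$ is infinite, and so $k_0=\ZZ$. The points of $\CC^d$ with
algebraically independent coordinates are dense. Hence we can choose finitely many of them,
$z_1,\dots,z_m$, so that evaluation at these points is injective on the space of complex
polynomials of degree at most $D$. For each bound, only finitely many elements of $A_D$ have
all their values at $z_1,\dots,z_m$ within that bound. Thus $|w(v)(z_i)|$ tends to infinity
along $s$ for some $i$. Evaluation at $z_i$ embeds $K_0$ in $\CC$, and the claim follows.

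Extend the absolute value given by the claim to an algebraic closure of $K_0$, and let
$\sigma_1,\dots,\sigma_l$ be the $K_0$-embeddings of $K$ in it. The roots of $P_v$ are the
elements $\sigma_i(v)$, with multiplicities, and $c(v)$ is up to sign an elementary symmetric
function of the roots. Hence $|\sigma_i(v)|$ tends to infinity along $s$ for some $i$. The
map $v\mapsto|\sigma_i(v)|$ is the required absolute value.
\end{proof}

A \textit{character} of an abelian group is a homomorphism to $\TT$; no continuity is
assumed. The characters of an abelian group separate its points, and every character of a
subgroup extends to the whole group. By Pontryagin duality, a group of characters that
separates points is dense in the group of all characters for pointwise convergence
\cite[Chapters 1 and 2]{Rudin}.

For $K=\QQ$ with its usual absolute value, the next lemma is essentially Kronecker's theorem
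applied to the logarithms of the primes.

\begin{lemma}\label{lem:approx}
Fix an absolute value on $K$. Let $\chi$ be a character of $K^\times$, let
$E\subseteq K^\times$ be finite, and let $\varepsilon>0$. Then there are a character $\psi$
of $K^\times$ and $0<\delta<1$ such that $|\psi(u)-\chi(u)|<\varepsilon$ for $u\in E$, and
$|\psi(1+x)-1|<\varepsilon$ for $|x|<\delta$.
\end{lemma}

\begin{proof}
The characters of $K^\times$ that are continuous at $1$ for the given absolute value form a
group. It is enough to show that this group separates points. If the absolute value comes
from an embedding in $\CC$, use the characters $z\mapsto|z|^{it}(z/|z|)^m$, for $t$ real and
$m\in\ZZ$. If it is non-archimedean and $u\in K^\times\setminus\{1\}$, then
\[\{1+x:|x|<\min(1,|u-1|)\}\]
is an open subgroup of $K^\times$ that does not contain $u$. Some character is trivial on
this subgroup and not on $u$.
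\end{proof}

Finally, we need characters that come from finite fields. For $R=\ZZ$ they are the Dirichlet
characters modulo a large prime, with an arbitrary value in $\TT$ assigned to that prime.

\begin{lemma}\label{lem:residue}
Let $E\subseteq R$ be finite. There are a finite field $F$ and a ring homomorphism
$\pi\colon R\to F$ that is injective on $E$. Moreover, for every character $\theta$ of
$F^\times$ there is a character $\chi$ of $K^\times$ such that $\chi(u)=\theta(\pi(u))$
whenever $u\in R$ and $\pi(u)\neq0$.
\end{lemma}

\begin{proof}
Let $w\neq 0$ be the product of the differences of distinct elements of $E$, and let $F$ be
the quotient of $R[1/w]$ by a maximal ideal. A field that is finitely generated as a ring is
finite, by the Nullstellensatz over $\ZZ$ \cite[Theorem 4.19]{Eis}. The natural map
$\pi\colon R\to F$ satisfies $\pi(w)\neq0$, so it is injective on $E$.

The fractions $u/u'$ with $u,u'\in R\setminus\ker\pi$ form a subgroup of $K^\times$, and
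$u/u'\mapsto\theta(\pi(u)/\pi(u'))$ is a well-defined character of it. Let $\chi$ be any
extension of this character to $K^\times$.
\end{proof}

\section{Equivariant colorings}\label{sec:colorings}

This section is devoted to Theorem~\ref{thm:equivariant}. It is convenient to name its
conclusion.

\begin{definition}
Let $s\in R^*$ and let $\chi$ be a character of $K^\times$. A coloring $f\colon R\to\TT$ is
\textbf{$\chi$-equivariant at $s$} if $f(a+u\cdot s)=\chi(u)f(s)$ for all $a\in R$ and
$u\in R\setminus\{0\}$.
\end{definition}

We cut $R$ into wide annuli, and we color each annulus by a continuous character that is
close to $\chi$ on a large finite set. The boundaries of the annuli are placed where $s$ does
not see them. The device of using different characters $n^{it}$ at different scales appears,
for another purpose, in the counterexample of Matom\"aki, Radziwi\l\l{} and Tao to the
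original form of Elliott's conjecture \cite{MRT}.

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
By Lemma~\ref{lem:place}, fix an absolute value on $K$ that tends to infinity along $s$.
Write $R$ as an increasing union of finite sets $E_1\subseteq E_2\subseteq\cdots$. By
Lemma~\ref{lem:approx}, for every $k\geq1$ there are a character $\psi_k$ of $K^\times$ and
$0<\delta_k<1$ such that
\begin{equation}\label{eq:psi}
|\psi_k(u)-\chi(u)|<\frac1k\ \text{ for } u\in E_k\setminus\{0\},\qquad
|\psi_k(1+x)-1|<\frac1k\ \text{ for } |x|<\delta_k.
\end{equation}
Choose positive reals $N_1,N_2,\dots$ such that $N_{k+1}>k(k+1)N_k$ and
\begin{equation}\label{eq:N}
|a|<\delta_k|u|N_k\qquad\text{for all } a\in E_k \text{ and } u\in E_k\setminus\{0\}.
\end{equation}

The sets $Z_k=\{v\in R:N_k/k\leq|v|\leq kN_k\}$ are pairwise disjoint. Hence we can let $J$
be either the set of even or the set of odd positive integers, in such a way that
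$Z=\bigcup_{k\in J}Z_k$ is not in $s$. For $k\in J$ put
\[I_k=\{v\in R:N_k\leq|v|<N_{k+2}\}.\]
These sets are pairwise disjoint, and they cover all $v$ with $|v|\geq N_2$. Define
$f(v)=\psi_k(v)$ if $k\in J$ and $v\in I_k$, and $f(v)=1$ for all other $v$.

We claim that $f$ is $\chi$-equivariant at $s$. Fix $a\in R$ and $u\in R\setminus\{0\}$, and
let $C=2\max(|u|,|u|^{-1})$. By the triangle inequality,
\begin{equation}\label{eq:C}
|v|/C\leq|a+uv|\leq C|v|\qquad\text{whenever } |v|\geq2|a|/|u|.
\end{equation}
Let $l\geq C$ be an integer such that $a,u\in E_l$. The set
\[D=\{v\in R\setminus Z:\ |v|\geq N_{l+1}\text{ and }|v|\geq2|a|/|u|\}\]
belongs to $s$. Take $v\in D$, and let $k\in J$ be such that $v\in I_k$. Then $k\geq l$.
Since $v$ is in neither $Z_k$ nor $Z_{k+2}$, we have
\[kN_k<|v|<\frac{N_{k+2}}{k+2}.\]
By \eqref{eq:C} and $k\geq C$, the element $a+uv$ is in $I_k$ as well. Therefore
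\[
f(a+uv)=\psi_k(a+uv)=\psi_k(u)\,\psi_k\Big(1+\frac a{uv}\Big)\,f(v).
\]
By \eqref{eq:N} we have $|a/(uv)|<\delta_k$. So \eqref{eq:psi} gives
\[|f(a+uv)-\chi(u)f(v)|<\frac2k\leq\frac2l.\]
Taking the limit as $v\to s$, we get $|f(a+u\cdot s)-\chi(u)f(s)|\leq2/l$. As $l$ can be
taken arbitrarily large, the claim follows.
\end{proof}

Equivariance passes from elements of $R$ to ultrafilters. If $r\in\beta R$ and $r\neq0$, then
$R\setminus\{0\}\in r$, so that $\chi(r)=\lim_{u\to r}\chi(u)$ is defined.

\begin{corollary}\label{cor:limits}
Let $f$ be $\chi$-equivariant at $s\in R^*$. Then the following hold.
\begin{enumerate}
\item $f\big(u\cdot(x+s)\big)=\chi(u)f(s)$ for all $u\in R\setminus\{0\}$ and
$x\in\beta R$.\label{cor:limits-1}
\item $f(c+r\cdot s)=\chi(r)f(s)$ for all $c\in R$ and
$r\in\beta R\setminus\{0\}$.\label{cor:limits-2}
\end{enumerate}
\end{corollary}

\begin{proof}
The first point follows from \eqref{eq:sum}, and the second from \eqref{eq:product}.
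\end{proof}

\section{Additive and multiplicative left ideals}\label{sec:ideals}

In this section we prove the two main theorems. By Fact~\ref{fact:frolik}, the left ideals
$\beta R+q$ and $\beta R\cdot s$ can meet only if one of them contains a point of the
countable set that generates the other. We show that there are very few such points.

\begin{lemma}\label{lem:dilates}
Let $q,s\in R^*$. There is at most one $u\in R$ such that $u\cdot s\in\beta R+q$.
\end{lemma}

\begin{proof}
Suppose that $u\cdot s=x+q$ and $u'\cdot s=x'+q$, with $u,u'\in R$ and $x,x'\in\beta R$.
Since $\beta R+q\subseteq R^*$, both $u$ and $u'$ are non-zero. We have
\[u'\cdot(x+q)=(uu')\cdot s=u\cdot(x'+q).\]
Let $\chi$ be a character of $K^\times$, and let $f$ be $\chi$-equivariant at $q$, as given by
Theorem~\ref{thm:equivariant}. Applying $f$ to both sides and using point~\ref{cor:limits-1}
of Corollary~\ref{cor:limits}, we get $\chi(u')f(q)=\chi(u)f(q)$. Hence $\chi(u)=\chi(u')$
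for every $\chi$, and so $u=u'$.
\end{proof}

The next lemma is where we need Theorem~\ref{thm:equivariant} for discontinuous characters.

\begin{lemma}\label{lem:translates}
Let $q,s\in R^*$. There are at most two $a\in R$ such that $a+q\in\beta R\cdot s$.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2,a_3\in R$ are distinct and that
\begin{equation}\label{eq:three}
a_i+q=r_i\cdot s,\qquad r_i\in\beta R,\qquad i=1,2,3.
\end{equation}
Since $a_i+q$ is free, $r_i\neq0$.

First, let $\chi$ be any character of $K^\times$, and let $f$ be $\chi$-equivariant at $s$.
We have $q=(-a_i)+r_i\cdot s$, so point~\ref{cor:limits-2} of Corollary~\ref{cor:limits}
gives $f(q)=\chi(r_i)f(s)$. Therefore
\begin{equation}\label{eq:samechar}
\chi(r_1)=\chi(r_2)=\chi(r_3)\qquad\text{for every character $\chi$ of $K^\times$}.
\end{equation}

Secondly, let $\pi\colon R\to F$ be given by Lemma~\ref{lem:residue} for the set
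$\{a_1,a_2,a_3\}$. Since $F$ is finite, $\pi$ extends continuously to $\beta R$, and the
extension preserves both operations. So \eqref{eq:three} gives
\[\pi(a_i)+\pi(q)=\pi(r_i)\pi(s),\qquad i=1,2,3.\]
The three left-hand sides are distinct. Hence at least two of them are non-zero, say those
with $i=1,2$. It follows that $\pi(r_1)$ and $\pi(r_2)$ are distinct elements of $F^\times$.

Let $\theta$ be a character of $F^\times$ that separates them, and let $\chi$ be the
corresponding character of $K^\times$ from Lemma~\ref{lem:residue}. For $i=1,2$, the set
$\{u\in R:\pi(u)=\pi(r_i)\}$ belongs to $r_i$, and $\chi$ has the constant value
$\theta(\pi(r_i))$ on it. Thus
\[\chi(r_1)=\theta(\pi(r_1))\neq\theta(\pi(r_2))=\chi(r_2),\]
contradicting \eqref{eq:samechar}.
\end{proof}

We can now prove Theorem~\ref{main1}, in the stronger form announced in the introduction.

\begin{theorem}\label{thm:ideals}
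Let $q,s\in R^*$.
\begin{enumerate}
\item The set $(\beta R+q)\cap(\beta R\cdot s)$ has at most three elements.\label{ideals-1}
\item The sets $R^*+q$ and $R^*\cdot s$ are disjoint.\label{ideals-2}
\end{enumerate}
\end{theorem}

\begin{proof}
Let
\[X=\{a\in R:a+q\in\beta R\cdot s\},\qquad Y=\{u\in R:u\cdot s\in\beta R+q\}.\]
By Lemmas~\ref{lem:translates} and~\ref{lem:dilates}, $|X|\leq2$ and $|Y|\leq1$. Consider the
countable sets
\[A=\{a+q:a\in R\setminus X\},\qquad B=\{u\cdot s:u\in R\setminus Y\}.\]
We have $\cl A\subseteq\beta R+q$ and $\cl B\subseteq\beta R\cdot s$. By the definition of
$X$ and $Y$, the set $A$ is disjoint from $\cl B$, and $B$ is disjoint from $\cl A$. Hence
$\cl A\cap\cl B=\varnothing$, by Fact~\ref{fact:frolik}.

Since $X$ and $Y$ are finite,
\[\beta R+q=\cl A\cup(X+q),\qquad \beta R\cdot s=\cl B\cup(Y\cdot s).\]
So the intersection of these two sets is contained in $(X+q)\cup(Y\cdot s)$, which proves
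point~\ref{ideals-1}.

If $p,r\in R^*$, then $R\setminus X\in p$ and $R\setminus Y\in r$. Hence $p+q\in\cl A$ and
$r\cdot s\in\cl B$, which proves point~\ref{ideals-2}.
\end{proof}

Let us turn to Theorem~\ref{main2}. It follows from Lemma~\ref{lem:translates} after a change
of scale.

\begin{lemma}\label{lem:shifted}
Let $s,s'\in R^*$ and $c\in R\setminus\{0\}$. There are at most two $u\in R\setminus\{0\}$
such that $c+u\cdot s\in\beta R\cdot s'$.
\end{lemma}

\begin{proof}
Suppose that $u_1,u_2,u_3$ are distinct and non-zero, and that $c+u_i\cdot s=y_i\cdot s'$
with $y_i\in\beta R$. Put $w=u_1u_2u_3$, $w_i=w/u_i\in R$ and $q=w\cdot s\in R^*$.
Multiplying the $i$-th equation on the left by $w_i$, we get
\[w_ic+q=(w_i\cdot y_i)\cdot s'\in\beta R\cdot s'.\]
The three elements $w_ic$ are distinct, and this contradicts Lemma~\ref{lem:translates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
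After a translation, it is enough to show that $c+r\cdot s\neq r'\cdot s'$ for all
$c\in R\setminus\{0\}$ and $r,s,r',s'\in R^*$. Let
\[
X=\{u\in R:c+u\cdot s\in\beta R\cdot s'\},\qquad
Y=\{u\in R:u\cdot s'\in c+\beta R\cdot s\}.
\]
The set $X$ is finite by Lemma~\ref{lem:shifted}. So is $Y$, by the same lemma with $-c$ in
place of $c$ and with $s$ and $s'$ exchanged. Put
\[A=\{c+u\cdot s:u\in R\setminus X\},\qquad B=\{u\cdot s':u\in R\setminus Y\}.\]
Then $\cl A\subseteq c+\beta R\cdot s$ and $\cl B\subseteq\beta R\cdot s'$, so
Fact~\ref{fact:frolik} applies and gives $\cl A\cap\cl B=\varnothing$. Since $r$ and $r'$ are
free, $c+r\cdot s\in\cl A$ and $r'\cdot s'\in\cl B$.
\end{proof}

We record what the two theorems say about idempotents.

\begin{corollary}
No multiplicative idempotent in $R^*$ is a sum of two free ultrafilters, and no additive
idempotent in $R^*$ is a product of two free ultrafilters. If $r\in R^*$ is a multiplicative
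idempotent and $c\in R\setminus\{0\}$, then $c+r$ is neither a sum nor a product of two free
ultrafilters.
\end{corollary}

\begin{proof}
A free idempotent lies in $R^*\cdot R^*$ or in $R^*+R^*$, according to the operation. Apply
Theorems~\ref{main1} and~\ref{main2}, recalling that $R^*+R^*$ is invariant under
translation.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

We end by discussing how far the results above can be extended.

The colorings of Theorem~\ref{thm:equivariant} depend on an ultrafilter. Some dependence of
this kind is unavoidable, because Theorem~\ref{main1} becomes false after taking closures.
The following argument is essentially due to Hindman \cite{Hin79}, see also
\cite[Chapter 5]{HS}. It uses the same action by endomorphisms, this time to find an
idempotent.

\begin{proposition}\label{prop:closures}
The set $\NN^*\cdot\NN^*$ meets the closure of $\NN^*+\NN^*$. Hence every finite coloring of
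$\NN$ has a color class that belongs both to a sum and to a product of two free ultrafilters.
\end{proposition}

\begin{proof}
Every non-empty compact right topological semigroup contains an idempotent. Let $\Gamma$ be
the closure of the set of additive idempotents of $\beta\NN$. It is non-empty and contained
in $\cl(\NN^*+\NN^*)\subseteq\NN^*$. Each $n\in\NN$ acts on $(\beta\NN,+)$ as a continuous
endomorphism, so $n\cdot\Gamma\subseteq\Gamma$. By continuity
$\beta\NN\cdot\Gamma\subseteq\Gamma$. Thus $(\Gamma,\cdot)$ is a compact right topological
semigroup, and it contains some $r=r\cdot r$. For the second statement, take the color class
that belongs to $r$.
\end{proof}

The assumption that $R$ is an integral domain cannot simply be dropped.

\begin{example}
Let $R=\ZZ\times\ZZ$. Take $p,q\in R^*$ that contain $\ZZ\times\{0\}$, and $s\in R^*$ that
contains $\{1\}\times\ZZ$. Then $u\cdot s=u$ for every $u\in\ZZ\times\{0\}$. Hence the free
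ultrafilter $r=p+q$ satisfies $r\cdot s=r=p+q$.
\end{example}

We used finite generation to find an absolute value in Lemma~\ref{lem:place}, and to find
finite residue fields in Lemma~\ref{lem:residue}. An infinite field has no finite residue
field, so our argument does not decide the following.

\begin{OP}
Are there $p,q,r,s\in\QQ^*=\beta\QQ\setminus\QQ$ such that $p+q=r\cdot s$? What happens for
the algebraic closure of a finite field?
\end{OP}

Finally, the left ideals in Theorem~\ref{thm:ideals} can have a common point: take $s=1+q$.
We do not know whether the bound three is attained.

\begin{OP}
Find the largest possible size of $(\beta\NN+q)\cap(\beta\NN\cdot s)$ for $q,s\in\NN^*$. In
particular, are there $r,s\in\NN^*$ such that $1+s=r\cdot s$?
\end{OP}

\end{document}
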